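\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{times}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{{\mathbb F}}
\numberwithin{equation}{section}

\title{Elementary proofs for $1$-factorizations compatible with Paley-type matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05C70; Secondary 05B20, 11A15, 20K01}
\keywords{$1$-factorization, Paley matrix, quadratic residue, starter, Fermat prime, orthomorphism}

\begin{document}

\begin{abstract}
Ball, Ortega--Moreno, and Prodromou asked for a $1$-factor of $K_{p+1}$ that has distinct edge lengths and matches quadratic residues with non-residues. Yip, Yoo, and Yu showed that one exists for every odd prime $p$, using Weil's bound and a computer check of more than a million primes. We give a one-page proof that needs only the pigeonhole principle and the quadratic characters of $-1$, $2$, $3$, and $5$. We also shorten the proof of their companion theorem on abelian groups of odd order.
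\end{abstract}

\maketitle

\section{Introduction}
In what follows, $p$ is an odd prime, $Q$ is the group of nonzero squares in the field $\F_p$, and $NQ=\F_p^*\setminus Q$.

Label the vertices of the complete graph $K_{p+1}$ by the elements of $\F_p$ and one further symbol $c$. A \emph{$1$-factor} is a set of edges covering each vertex once, and a \emph{$1$-factorization} is a set of $1$-factors covering each edge once. An edge $\{x,y\}\subset\F_p$ has \emph{length} $\{\pm(x-y)\}$, and an edge through $c$ has length $\infty$.

Ball, Ortega--Moreno, and Prodromou \cite{BOP19} considered $1$-factorizations that follow the signs of a matrix. The Paley-type matrix $H_p$ has columns indexed by $\F_p\cup\{c\}$. Besides a row of ones, it has a row for each $i\in\F_p$, with entry $1$ in the columns $i+(Q\cup\{0\})$ and $-1$ elsewhere. One wants a $1$-factorization $\{F_i:i\in\F_p\}$ in which every edge of $F_i$ joins columns having opposite signs in row $i$. The translates $F_i=F+i$, with $c$ held fixed, form such a factorization exactly when $F$ solves the next problem.

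\begin{problem}[{\cite[Problem 2.2 (P2)]{BOP19}}]\label{prob:main}
Find a $1$-factor $F$ of $K_{p+1}$ in which
\begin{enumerate}
\item every edge joins $Q\cup\{0\}$ to $NQ\cup\{c\}$, and
\item no two edges have the same length.
\end{enumerate}
\end{problem}

Ball et al.\ \cite{BOP19} treated $p\equiv3\pmod4$, and Afifurrahman et al.\ \cite{A25} treated $p\equiv5\pmod8$. Yip, Yoo, and Yu \cite{YYY26} then settled $p\equiv1\pmod8$ and so obtained the following theorem.

\begin{theorem}[\cite{YYY26}]\label{thm:main}
For each odd prime $p$, Problem~\ref{prob:main} has a solution.
\end{theorem}

Their construction requires a primitive root $a$ for which $a(a^2-a+1)$ is a fourth power. For large $p$ they find it using Weil's bound, M\"obius inversion, and explicit estimates for the divisor and totient functions. The other $1{,}331{,}027$ primes are checked by computer.

We prove Theorem~\ref{thm:main} without primitive roots, character sums, or computation, and we assume none of the earlier cases. For $p\equiv1\pmod4$ we use two families of edges, one supplying the lengths in $Q$ and the other those in $NQ$. If $p-1$ has an odd prime factor, the pigeonhole principle provides the two families. Otherwise $p$ is a Fermat prime, and for $p>5$ they come from the identities $\frac54+\frac34=2$ and $\frac54-\frac34=\frac12$.

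The closest earlier work concerns \emph{starters}, that is, partitions of $\F_p^*$ into pairs with distinct lengths. For non-Fermat primes $p\equiv1\pmod4$, Theorem~\ref{thm:main} is already contained in a theorem of Alfaro, Rubio-Montiel, and V\'azquez-\'Avila \cite[Theorem~1.1]{ARV19}, a connection not noted in \cite{YYY26}. The edges we use for these primes are theirs, and form a two-quotient starter in the sense of Dinitz \cite{D84}. Our pigeonhole argument replaces the evaluation of binomial power sums in \cite[Lemma~4.4]{ARV19}. That paper excludes the Fermat primes, which are not known to be finite in number, and our construction for them appears to be new. Treating Fermat primes separately is traditional for starters, as in the work of Mullin and Nemeth \cite{MN69} and Chong and Chan \cite{CC74}; see \cite[Section~1]{WFLS26} for this history.

Yip, Yoo, and Yu also answered \cite[Problem~2.7]{BOP19}, in which the edges must stay inside the parts of a partition.

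\begin{theorem}[\cite{YYY26}]\label{thm:general}
For any partition $G=A\sqcup B$ of a finite abelian group of odd order, there are $(|G|-1)/2$ disjoint pairs $\{x,y\}$, each contained in $A$ or in $B$, whose differences $\pm(x-y)$ cover $G\setminus\{0\}$ exactly once.
\end{theorem}

As they explain, this theorem also settles the same-sign version (P1) of Problem~\ref{prob:main}. We keep their reduction of Theorem~\ref{thm:general} to a product of two determinants. They evaluate that product using characters over $\overline{\F_2}$ and the Cauchy--Binet formula, whereas we use a matrix that is its own inverse.

\smallskip
Sections~\ref{sec:construction} and~\ref{sec:parameters} contain the whole proof of Theorem~\ref{thm:main}. Section~\ref{sec:groups} is independent of them and proves Theorem~\ref{thm:general}.

\section{Two families of edges for the opposite-sign problem}\label{sec:construction}

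This section reduces Problem~\ref{prob:main} for $p\equiv1\pmod4$ to a choice of parameters.

\begin{proposition}\label{prop:main}
Suppose that $Q=H\sqcup(-H)$, that $\sigma$ is a permutation of $H$, and that $a,b\in\F_p$ satisfy
\begin{equation}\label{eq:conditions}
a\in NQ,\qquad \frac{b}{a-1}\in NQ,\qquad ax-\sigma(x)\in\{bx,-bx\}\quad\text{for all }x\in H.
\end{equation}
Then $\{0,c\}$ and the edges
\[
E_1(x):=\{x,\ ax\},\qquad E_2(x):=\{-\sigma(x),\ -ax\}\qquad(x\in H)
\]
form a solution to Problem~\ref{prob:main}.
\end{proposition}

\begin{proof}
The first endpoints of the displayed edges run once through $H\sqcup(-H)=Q$, and the second endpoints run once through $aQ=NQ$. So we have a $1$-factor satisfying condition (1).

The differences $\pm(a-1)x$ of the edges $E_1(x)$ run once through $(a-1)Q$. The differences $\pm bx$ of the edges $E_2(x)$ run once through $bQ$. These two cosets of $Q$ are disjoint by \eqref{eq:conditions}, which gives condition (2).
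\end{proof}

\section{Parameters satisfying the conditions}\label{sec:parameters}

We use the law of quadratic reciprocity and its supplements \cite[Chapter~5]{IR90} in the following form: $-1\in Q$ if and only if $p\equiv1\pmod4$; and if $p\equiv1\pmod8$, then $2\in Q$ and $\big(\frac rp\big)=\big(\frac pr\big)$ for $r=3,5$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $p\equiv3\pmod4$, then $NQ=-Q$, and as in \cite{BOP19} we take $\{0,c\}$ and the edges $\{x,-x\}$ with $x\in Q$. Their lengths $\{\pm2x\}$ are distinct. If $p=5$, then $Q=\{1,4\}$, and we take $\{0,2\}$, $\{4,3\}$, $\{1,c\}$. From now on let $p\equiv1\pmod4$ and $p>5$, so that $-1\in Q$. It suffices to find $H,\sigma,a,b$ as in Proposition~\ref{prop:main}.

\medskip

\textbf{Case 1: $p-1$ is not a power of $2$.}\\
Choose $w\ne1$ of odd order in $\F_p^*$. The subgroup $\langle w\rangle$ has odd order, so it lies in $Q$ and does not contain $-1$. Hence its cosets in $Q$ fall into pairs $\{C,-C\}$ with $C\neq-C$. Let $H$ be the union of one coset from each pair. Then $Q=H\sqcup(-H)$, and $\sigma(x):=wx$ permutes $H$.

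The map
\[
f(t):=\frac{t-w}{t-1}=1+\frac{1-w}{t-1}
\]
is defined and nonzero on $NQ\cup\{0\}$ because $1,w\in Q$, and it is injective because $w\ne1$. Since $|NQ\cup\{0\}|>|Q|$, some $a\in NQ\cup\{0\}$ has $f(a)\in NQ$. As $f(0)=w\in Q$, we have $a\in NQ$. Thus \eqref{eq:conditions} holds with $b:=a-w$.

\medskip

\textbf{Case 2: $p=2^k+1$.}\\
Here $4\mid k$, since otherwise $3$ or $5$ divides $2^k+1$. Thus $p\equiv1\pmod8$ and $p\equiv2\pmod{15}$. Since $\big(\frac23\big)=\big(\frac25\big)=-1$, we obtain
\[
2\in Q,\qquad 3,5\in NQ.
\]
The class of $2$ is a nonidentity element of the $2$-group $Q/\{\pm1\}$, so multiplication by $2$ splits this group into cycles of even length. Take every second class along each cycle, and let $S\subset Q$ consist of one representative of each class taken.\footnote{Alternating along the cycles of multiplication by $2$ is a standard device for starters; see, for instance, \cite[Section~3]{WFLS26}. That $3$ and $5$ are non-residues of these primes is familiar from P\'epin's test.} Then
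\[
Q=S\sqcup2S\sqcup(-S)\sqcup(-2S).
\]
Put $H:=S\sqcup2S$, and let $\sigma$ interchange $s$ and $2s$ for each $s\in S$. Set
\[
a:=\frac54,\qquad b:=\frac34.
\]
Then $a\in NQ$ and $b/(a-1)=3\in NQ$. For each $x\in H$, the element $\sigma(x)$ is either $2x=(a+b)x$ or $x/2=(a-b)x$. So \eqref{eq:conditions} holds in this case too.
\end{proof}

For example, when $p=17$ we may take $S=\{1,4\}$. The two families are then
\[
\{1,14\},\ \{2,11\},\ \{4,5\},\ \{8,10\}
\qquad\text{and}\qquad
\{15,3\},\ \{16,6\},\ \{9,12\},\ \{13,7\},
\]
with differences $\pm4,\pm8,\pm1,\pm2$ and $\pm5,\pm7,\pm3,\pm6$.

\begin{remark}
Theorem~\ref{thm:main} holds over every finite field of odd order $q$. The argument above applies unchanged unless $q=p^e$ with $e>1$ and $q-1$ is a power of $2$. In that situation $e$ is even, since otherwise $(p^e-1)/(p-1)$ would be an odd divisor of $q-1$ exceeding $1$. So both $p^{e/2}-1$ and $p^{e/2}+1$ are powers of $2$, which forces $q=9$. In $\F_9=\F_3(i)$, where $i^2=-1$ and $Q=\{\pm1,\pm i\}$, a solution is
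\[
\{0,1+i\},\quad\{-i,1-i\},\quad\{-1,-1+i\},\quad\{1,-1-i\},\quad\{i,c\}.
\]
\end{remark}

\section{The partition problem for finite abelian groups}\label{sec:groups}

Fix $G=A\sqcup B$ as in Theorem~\ref{thm:general}. An \emph{orthomorphism} is a permutation $\pi$ of $G$ for which $x\mapsto\pi(x)-x$ is bijective. Write $\mathcal O$ for the set of all orthomorphisms and $\mathcal O(A,B)$ for the set of those preserving $A$ and $B$. As in \cite{YYY26}, the aim is to show that $|\mathcal O(A,B)|$ is odd. We begin with the familiar transposition argument for transversals of a symmetric Latin square.

\begin{lemma}\label{lem:all}
The number $|\mathcal O|$ is odd.
\end{lemma}

\begin{proof}
Putting $\theta=-\pi$, we see that $|\mathcal O|$ counts the permutations $\theta$ for which the sums $x+\theta(x)$ are distinct. Since $\theta$ and $\theta^{-1}$ have the same sums, inversion is an involution on this set. If $\theta=\theta^{-1}$, then $x$ and $\theta(x)$ give the same sum, so $\theta(x)=x$ for all $x$. The identity does belong to the set, because $|G|$ is odd. Hence the involution has exactly one fixed point.
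\end{proof}

In the next proof, the ring $\mathcal R$, the matrix $T$, and the counting of orthomorphisms by determinants are taken from \cite[Section~5]{YYY26}. The new step is the use of $I+T$.

\begin{lemma}\label{lem:parity}
We have $|\mathcal O(A,B)|\equiv|\mathcal O|\pmod2$.
\end{lemma}

\begin{proof}
We may assume that $A$ and $B$ are nonempty. Work in the commutative ring
\[
\mathcal R:=\F_2[z_g:g\in G]/(z_g^2:g\in G).
\]
The square-free monomials form a basis of $\mathcal R$, and the square of any element is its constant term. Let $T:=(z_{y-x})_{x,y\in G}$. Then
\[
(T^2)_{x,y}=\sum_{g+h=y-x}z_gz_h=0,
\]
because the terms with $g\ne h$ cancel in pairs and $z_g^2=0$. Hence $U:=I+T$ satisfies $U^2=I$. Splitting $U$ into blocks according to $G=A\sqcup B$, as in the usual proof of Jacobi's complementary-minor identity, we get
\[
U=\begin{bmatrix}U_A&X\\Y&U_B\end{bmatrix},
\qquad
U\begin{bmatrix}U_A&0\\Y&I\end{bmatrix}=\begin{bmatrix}I&X\\0&U_B\end{bmatrix}.
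\]
Thus $\det U\det U_A=\det U_B$. The constant term of $\det U_A$ is $1$, so $(\det U_A)^2=1$, and therefore
\begin{equation}\label{eq:det}
\det U=\det U_A\det U_B.
\end{equation}

The left side of \eqref{eq:det} is the sum of $\prod_{x\in G}U_{x,\pi(x)}$ over all permutations $\pi$ of $G$. The right side is the same sum over the permutations preserving $A$ and $B$. The part of degree $|G|$ of such a product is $\prod_{x\in G}z_{\pi(x)-x}$, which equals $\prod_{g\in G}z_g$ if $\pi\in\mathcal O$ and vanishes otherwise. The lemma follows on comparing the coefficients of $\prod_{g\in G}z_g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We finish as in \cite{YYY26}. The differences $\pi^{-1}(y)-y$ are the negatives of the differences $\pi(x)-x$, so $\mathcal O(A,B)$ is closed under inversion. It has odd size by Lemmas~\ref{lem:all} and~\ref{lem:parity}, so it contains some $\pi$ with $\pi=\pi^{-1}$. Now $\pi(x)-x$ takes each value in $G$ once. Hence $\pi$ has exactly one fixed point, and its $(|G|-1)/2$ transpositions $\{x,\pi(x)\}$ yield each nonzero difference once. Each of them lies in $A$ or in $B$.
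\end{proof}

\end{document}
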